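# A short proof of the Jana–Fan–Kulkarni theorem on clustering general mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jana, Fan and Kulkarni proved that their initialization IOD, followed by their trimmed-mean iteration COD, attains a nearly minimax mislabeling rate under an arbitrary tail bound on the noise. We give a short, self-contained proof of their whole main theorem: upper bound, running time and lower bound. The algorithms and their tuning are unchanged. The proof of the upper bound uses only the triangle inequality, counting and a union bound. The constants in the risk bounds improve, and the lower bound no longer needs smoothness.

## 1. The theorem

Let $k\ge2$. We observe $Y_i=\theta_{z_i}+w_i\in\mathbb R^d$ for $i\in[n]$, with unknown labels $z_i\in[k]$. The errors are independent and satisfy
$$\mathbb P(\|w_i\|>x)\le G(x/\sigma)\qquad(x\ge0),\tag{1}$$
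where $G$ is nonincreasing and tends to $0$.

Let $\mathcal P$ be the set of parameters $(z,\theta)$ such that $\|\theta_g-\theta_h\|\ge\Delta$ for $g\ne h$ and every cluster has at least $n\alpha$ points. The algorithms know $k$ and the lower bound $\alpha\in(0,1/k]$, written $c/k$ in [1, Theorem 1]. They do not know $G$, $\sigma$ or $\Delta$. The loss is
$$\ell(\hat z,z)=\min_{\pi}\frac1n\,\#\{i:\hat z_i\ne\pi(z_i)\},$$
where $\pi$ ranges over the permutations of $[k]$.

### Previous results

Optimal mislabeling rates were obtained for sub-Gaussian mixtures by Lu and Zhou [2], and for certain sub-exponential families by Dreveton, Gözeten, Grossglauser and Thiran [3]. Jana, Yang and Kulkarni [4] treated sub-Gaussian mixtures with outliers, given a good initialization.

For general $G$, Jana, Fan and Kulkarni [1, Theorem 1 and Remark 3] proved three statements.

* If $\Delta\ge\sigma C_{G,\alpha}$, then IOD followed by COD satisfies
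$$\sup_{\mathcal P}\mathbb E\,\ell(\hat z,z)\le k^2\,G\Big(\frac{\Delta}{2\sigma}-c_{G,\alpha}\Big)+8k\,e^{-n\alpha/4}.\tag{2}$$
* The running time is $(O(k^2/\alpha^2))^{k-1}n^2(d+\log n)$, with the number of COD rounds treated as a constant.
* Suppose that $G$ is eventually differentiable with $|G'|$ decreasing. Then, for large $\Delta/\sigma$, the minimax risk is at least $\frac{1-k\alpha-k/n}{12}\,G(\frac{\Delta}{2\sigma}+c_G)$.

In the last statement, as in its proof in [1], the worst case includes the choice of an error law satisfying (1). I know of no proof of this theorem other than the original one.

### Statement

In part (a) we assume that every cluster has at least two points. This loses nothing, since otherwise $n\alpha\le1$ and the right side of (2) exceeds $1$.

**Theorem.**

**(a)** *Choose $0<u\le v$ with $G(u)\le e^{-8/\alpha}$ and $G(v)\le e^{-16k/\alpha^2}$. If $\Delta>8kv\sigma$, then IOD followed by one or more rounds of COD, with any stopping rule, satisfies*
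$$\sup_{\mathcal P}\mathbb E\,\ell(\hat z,z)\le G\Big(\frac{\Delta}{2\sigma}-6u\Big)+2e^{-n}.$$

**(b)** *With at most $M$ rounds of COD, the running time is*
$$O\Big(\big[(64k^2/\alpha^2)^{k-1}+M\big]\,n^2(d+\log n)\Big).$$

**(c)** *Let $c_G\ge0$ satisfy $G(c_G)\le1$. Fix any $\Delta>0$ and any $\Delta$-separated centres with $\|\theta_1-\theta_2\|=\Delta$. There is a symmetric error law satisfying (1) such that every estimator, even one that knows the centres and this law, has*
$$\max_{z:\,(z,\theta)\in\mathcal P}\mathbb E\,\ell(\hat z,z)\ge\frac{1-k\alpha-k/n}{8}\,G\Big(\frac{\Delta}{2\sigma}+c_G\Big).$$
*If $G$ is differentiable with $|G'|$ nonincreasing on $[c_G,\infty)$, the law can be chosen independently of $\Delta$, and $8$ can be replaced by $4$.*

This contains all three statements of [1]. Since $k\le1/\alpha$, the threshold in (a) can be bounded in terms of $G$ and $\alpha$ alone. The remainder $2e^{-n}$ is smaller than that in (2), even if $\alpha$ there is read as the true smallest cluster proportion.

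### What is new

The main contribution is the proof. Most of the original argument concerns IOD. It takes twelve lemmas, treats $k=2$ and $k\ge3$ separately, and uses a four-part induction hypothesis. Three observations shorten the upper bound.

1. **Follow a different branch of the IOD search.** The analysis in [1] grows a cluster until its *trimmed* radius is about to cross $\Delta/(8k)$. By then it may have absorbed parts of other clusters, and these losses must be tracked through the recursion. We stop before its *untrimmed* radius crosses a multiple of the noise scale. The central parts of all other clusters stay intact, so the induction tracks a single number.
2. **One covering count shows that any cheap output is accurate.** A similar count appears in [1] as the last step of a longer argument. It suffices on its own. Together with the first observation, it gives centre error $O(kv\sigma)$ instead of $\Delta/3$.
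3. **COD then labels all central points correctly in every round.** No recursion between label errors and centre errors is needed, and no concentration bound uniform over subsets.

For the lower bound, a pairing argument and a three-point error law replace Assouad's lemma and the total variation computation. No result of [1] is used.

## 2. The algorithms

We restate Algorithms 1–5 of [1]. Data points are identified with their indices, so they are counted with multiplicity. Ties are broken arbitrarily.

For a set $S$ of data points and a real number $0<t\le|S|$, let $R_t(x,S)$ be the radius of the smallest closed ball about $x$ containing at least $t$ points of $S$. A *$t$-densest point* of $S$ is a point $x\in S$ minimizing $R_t(x,S)$.

**Tuning.** As in [1], put $m_1=\lceil n\alpha/4\rceil$ and
$$(\beta,m)=\begin{cases}\big(\alpha/4,\ \max\{1,\lfloor n\beta^2\rfloor\}\big),&k=2,\\[2pt] \big(\alpha/(4k),\ \max\{1,\lfloor n\beta^2/2\rfloor\}\big),&k\ge3.\end{cases}$$
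In both cases,
$$\frac{\alpha}{4k}\le\beta\le\frac\alpha4\le\frac18,\qquad \frac{n\beta^2}{4}\le m\le\max\{1,n\beta^2\},\qquad (k-1)(m-1)\le\frac{n\alpha\beta}{4}.\tag{3}$$
The trimming level of COD can be any $\delta\in[\frac14,\frac12]$. This includes all the values $\frac12-\frac\gamma4$, $0<\gamma<\frac12$, used in [1].

**IOD.** The call $\mathrm{IOD}_j(S)$ returns $j$ centres and a cost (called "totdist" in [1]). The initialization is $\mathrm{IOD}_k([n])$.

* If $j=1$, return a $(1-\beta)|S|$-densest point $\mu$ of $S$, with cost $R_{(1-\beta)|S|}(\mu,S)$.
* If $j\ge2$, take an $m_1$-densest point $\mu$ of $S$ and sort $S$ by distance from $\mu$. Try every initial segment $P$ whose size is in $\{m_1,m_1+m,m_1+2m,\dots\}$ and which leaves at least $m$ points (more than $m$ if $j=2$). The candidate given by $P$ consists of $\mu$ and the centres of $\mathrm{IOD}_{j-1}(S\setminus P)$. Its cost is
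$$R_{(1-\beta)|P|}(\mu,P)+\text{cost of }\mathrm{IOD}_{j-1}(S\setminus P).$$
Return the cheapest candidate. A call with no segment to try has cost $+\infty$.

**COD.** One round assigns every point to its nearest centre, forming cells $T_1,\dots,T_k$. For each $h$, put $t=(1-\delta)|T_h|$ and take a $t$-densest point $\mu$ of $T_h$. The new $h$-th centre is the mean of the $\lceil t\rceil$ points of $T_h$ nearest to $\mu$. An empty cell keeps its centre. After the last round, $\hat z$ labels each point by its nearest centre.

## 3. Deterministic analysis

For $r>0$, define the *$r$-core* of cluster $g$ and the number of points outside all cores:
$$K_g=\{i:z_i=g,\ \|w_i\|\le r\},\qquad b(r)=\#\{i:\|w_i\|>r\}.$$
Call centres $\mu_1,\dots,\mu_k$ *$\eta$-accurate* if they can be numbered so that $\|\mu_g-\theta_g\|\le\eta$ for all $g$. We always use such a numbering, since renumbering does not change the loss.

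The first lemma is the classical smallest-ball argument; see Hsu and Sabato [5]. Versions of it also appear in [1].

**Lemma 1.** *Let $S$ be the disjoint union of one or more $r$-cores and a set $J$. Suppose that $|J|<t\le|K_g|$ for one of these cores $K_g$. Then every $t$-densest point $\mu$ of $S$ satisfies $R_t(\mu,S)\le2r$, and $\|\mu-\theta_h\|\le3r$ for one of these cores $K_h$.*

*Proof.* The ball of radius $2r$ about any point of $K_g$ contains $K_g$. By minimality, $R_t(\mu,S)\le2r$. So the ball of radius $2r$ about $\mu$ contains more than $|J|$ points of $S$. One of them lies in a core $K_h$, and is within $r$ of $\theta_h$. ∎

**Lemma 2.** *If the centres are $\eta$-accurate and $\|w_i\|<\Delta/2-\eta$, then $\mu_{z_i}$ is the unique nearest centre to $Y_i$.*

*Proof.* We have $\|Y_i-\mu_{z_i}\|\le\|w_i\|+\eta<\Delta/2$. For $h\ne z_i$, we have $\|Y_i-\mu_h\|\ge\Delta-\|w_i\|-\eta>\Delta/2$. ∎

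**Proposition 3 (IOD).** *If $b(r)\le n\alpha\beta/2$ and $\Delta>8kr$, then IOD returns $(4k-1)r$-accurate centres.*

*Proof.* Since $b(r)\le n\alpha/4$, each $r$-core contains at least three quarters of its cluster. With (3), this gives
$$|K_g|\ge\tfrac34\max\{n\alpha,2\},\qquad\text{hence}\qquad |K_g|\ge m_1\quad\text{and}\quad|K_g|>m.\tag{4}$$

*Step 1: the output is cheap.* We prove the following by induction on $j=1,\dots,k$.

> If $S$ is the disjoint union of $j$ cores and a set $J$ with $|J|\le n\alpha\beta/2+(k-j)(m-1)$, then $\mathrm{IOD}_j(S)$ has cost at most $(4j-2)r$.

By (3), any such $J$ has $|J|\le\frac34n\alpha\beta$. Hence $|J|<m_1$, and $|J|\le\beta|S|$ by (4).

Let $j=1$, so that $S=K_g\cup J$. Then $|J|\le\beta|S|<(1-\beta)|S|\le|K_g|$, and Lemma 1 bounds the cost by $2r$.

Let $j\ge2$. By Lemma 1 with $t=m_1$, the point $\mu$ chosen by the algorithm is within $3r$ of $\theta_h$ for one of the $j$ cores $K_h$. Put
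$$Q=\{i\in S:\|Y_i-\mu\|\le4r\}.$$
This is an initial segment of the sorted list, and it contains $K_h$. It meets no other core, because points of other cores are at distance at least $\Delta-4r>4r$ from $\mu$.

Let $P$ be the longest initial segment contained in $Q$ whose size is in $\{m_1,m_1+m,\dots\}$. It exists because $|Q|\ge|K_h|\ge m_1$, and it satisfies $|Q\setminus P|\le m-1$. Thus $S\setminus P$ consists of the other $j-1$ cores, all intact, and at most $|J|+m-1$ further points.

In particular $|S\setminus P|>m$ by (4), so the algorithm tries $P$. By the induction hypothesis, this candidate costs at most $4r+(4(j-1)-2)r=(4j-2)r$. This completes the induction.

Taking $j=k$ and $S=[n]$, the output costs at most $(4k-2)r$.

*Step 2: a cheap output is accurate.* Unrolling the recursion, the output consists of centres $\mu_1,\dots,\mu_k$ and a partition $P_1,\dots,P_k$ of the data with
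$$\sum_{j=1}^kR_{(1-\beta)|P_j|}(\mu_j,P_j)\le(4k-2)r.$$
So the $k$ balls of radius $(4k-2)r$ about these centres together miss at most $\sum_j\beta|P_j|=\beta n\le n\alpha/4$ points. By (4), every core meets one of the balls.

Each $\theta_g$ is therefore within $(4k-1)r<\Delta/2$ of some $\mu_j$. No $\mu_j$ can be this close to two of the $\theta_g$, so this defines a bijection between the true and estimated centres. ∎

**Proposition 4 (COD).** *If $b(\rho)\le n\alpha/4$ and $\eta+\rho<\Delta/2$, then one round of COD turns $\eta$-accurate centres into $5\rho$-accurate centres.*

*Proof.* Here $K_h$ denotes the $\rho$-core. By Lemma 2, every core point is assigned to its own centre. So $T_h$ is the disjoint union of $K_h$ and a set $J$, where $|J|\le n\alpha/4$ and $|K_h|\ge3n\alpha/4$. For $t=(1-\delta)|T_h|$ it follows that
$$|J|\le\tfrac14|T_h|<t\le\tfrac34|T_h|\le|K_h|.$$
By Lemma 1, the averaged points lie within $2\rho$ of a point that is within $3\rho$ of $\theta_h$. They all lie within $5\rho$ of $\theta_h$, and so does their mean. ∎

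*Remark.* These proofs use nothing about the points outside the cores except their number. Both propositions therefore also allow adversarial outliers, provided these are counted in $n$ and in $b(\cdot)$.

## 4. Upper bound and running time

**Proof of (a).** Suppose that $G(x/\sigma)\le e^{-2/\varepsilon}$. For a fixed set of more than $\varepsilon n$ indices, independence shows that all of them have $\|w_i\|>x$ with probability at most $e^{-2n}$. There are at most $2^n$ such sets, so
$$\mathbb P\big(b(x)>\varepsilon n\big)\le2^ne^{-2n}\le e^{-n}.$$
Put $\rho=\sigma u$ and $r=\sigma v$. Apply this bound with $(x,\varepsilon)=(\rho,\alpha/4)$ and with $(x,\varepsilon)=(r,\alpha^2/(8k))$. Since $\alpha^2/(8k)\le\alpha\beta/2$, the event
$$E=\{b(\rho)\le n\alpha/4\ \text{ and }\ b(r)\le n\alpha\beta/2\}$$
has probability at least $1-2e^{-n}$.

On $E$, Proposition 3 gives $(4k-1)r$-accurate initial centres. Both $(4k-1)r+\rho$ and $5\rho+\rho$ are at most $4kr<\Delta/2$. By Proposition 4, the centres are therefore $5\rho$-accurate after every round.

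By Lemma 2, on $E$ every mislabeled point has $\|w_i\|\ge\Delta/2-5\rho>\Delta/2-6\rho$. Hence, for every outcome,
$$\ell(\hat z,z)\le\frac1n\,b(\Delta/2-6\rho)+\mathbf 1_{E^c}.$$
Take expectations and use (1). ∎

**Proof of (b).** Computing all pairwise distances and sorting each row takes time $O(n^2(d+\log n))$. This bounds the work of one COD round, and of one IOD call apart from its subcalls. By (3), each call makes at most $n/m\le4/\beta^2\le64k^2/\alpha^2$ subcalls. The recursion has depth $k-1$, so there are at most $2(64k^2/\alpha^2)^{k-1}$ calls. ∎

## 5. Lower bound

We remove the permutation from the loss by comparing labels within disjoint pairs. A pair reduction of this kind is used for two Gaussian clusters in [6]. We then apply Le Cam's two-point argument to each pair.

**Lemma 5.** *Let the errors be i.i.d. copies of $w$. Suppose that the laws $L_1,L_2$ of $\theta_1+w$ and $\theta_2+w$ satisfy $L_1\ge\nu$ and $L_2\ge\nu$, for a measure $\nu$ of total mass $\omega$. Then every estimator has*
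$$\max_{z:\,(z,\theta)\in\mathcal P}\mathbb E\,\ell(\hat z,z)\ge(1-k\alpha-k/n)\,\frac\omega4.$$

*Proof.* Put $N=n-k\lceil n\alpha\rceil\ge n(1-k\alpha-k/n)$. We may assume $N>0$.

Choose $z$ at random as follows. Give each label to $\lceil n\alpha\rceil$ fixed indices, and give label $1$ to another $\lfloor N/2\rfloor$ fixed indices. Give the remaining $\lceil N/2\rceil$ *free* indices independent uniform labels in $\{1,2\}$. Then always $(z,\theta)\in\mathcal P$.

At least $\lfloor N/2\rfloor+1$ fixed indices have label $1$, so each free index $i$ can be given its own partner $i'$ among them. Put $\psi_i=1$ if $\hat z_i=\hat z_{i'}$, and $\psi_i=2$ otherwise. If $\psi_i\ne z_i$, then under every permutation at least one of $i,i'$ is mislabeled. The pairs are disjoint, so
$$n\,\ell(\hat z,z)\ge\sum_{i\text{ free}}\mathbf 1\{\psi_i\ne z_i\}.$$

Fix a free index $i$. Condition on the other observations and on any randomness of the estimator, all of which are independent of $(z_i,Y_i)$. Then $\psi_i$ is a function of $Y_i$, and its error probability is
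$$\tfrac12L_1(\psi_i=2)+\tfrac12L_2(\psi_i=1)\ge\tfrac12\nu(\psi_i=2)+\tfrac12\nu(\psi_i=1)=\frac\omega2.$$
The risk averaged over $z$ is therefore at least $N\omega/(4n)$, and so is the maximum risk. ∎

**Proof of (c).** Put $H(x)=G(x/\sigma+c_G)$ and $p=H(\Delta/2)\le1$. Take $w=\xi\,(\theta_2-\theta_1)/\Delta$ for a symmetric real random variable $\xi$. On the line through $\theta_1$ and $\theta_2$, with origin at their midpoint, $L_1$ and $L_2$ are the laws of $\xi-\Delta/2$ and $\xi+\Delta/2$.

*Arbitrary $G$.* Let $\xi=\pm\Delta/2$ with probability $p/2$ each, and let $\xi=0$ otherwise. Then
$$\mathbb P(|\xi|>x)=p\,\mathbf 1\{x<\Delta/2\}\le G(x/\sigma),$$
so (1) holds. Both $L_1$ and $L_2$ have an atom of mass $p/2$ at the midpoint. Apply Lemma 5 with $\omega=p/2$.

*Smooth $G$.* We use a variant of the error law in [1]. Let $\xi$ have an atom of mass $1-H(0)$ at $0$, and density $f(|x|)$ elsewhere, where $f=-H'/2$. This law does not depend on $\Delta$, and $\mathbb P(|\xi|>x)=H(x)\le G(x/\sigma)$.

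The function $f$ is nonincreasing, and $|y\pm\Delta/2|\le|y|+\Delta/2$. So $L_1$ and $L_2$ are both at least the measure with density $f(|y|+\Delta/2)$. Its mass is
$$2\int_{\Delta/2}^\infty f(x)\,dx=H(\Delta/2)=p.$$
Apply Lemma 5 with $\omega=p$. ∎
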